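\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
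\newcommand{\tr}{\operatorname{tr}}

\title{Rigidity of 3D capillary-gravity water waves\\ with constant vorticity and arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundary Euler equations for a 3D layer of water with surface tension and gravity $g\ge0$, when the vorticity is a nonzero constant vector. We prove that every solution satisfying natural boundedness assumptions is two-dimensional: the vorticity is horizontal, and the fluid domain, the velocity and the pressure are invariant under translations in its direction. For capillary-gravity travelling waves, Wahl\'en obtained this conclusion in 2014 under a sign condition on the pressure, which is satisfied by small waves. We remove that condition. The result also covers time-dependent flows, pure capillary waves, overhanging surfaces and infinite depth. The proof writes the surface as a graph in the direction of the vorticity, shows that its unit normal is an algebraic function of the flow, and continues the mean curvature equation to complex points where the pressure is too large for it to hold.
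\end{abstract}

\tableofcontents

\section{Introduction}

We study the water wave problem with surface tension
\begin{equation}\label{system}
\begin{cases}
\pa_t u+\la u,\nabla\ra u+\nabla p+g e_3=0 & \text{in }\Om_t,\\
\div u=0 & \text{in }\Om_t,\\
p=\sigma_0 H & \text{on }\Sigma_t,\\
V_t=\la u,\nu\ra & \text{on }\Sigma_t,\\
u_3\to0 & \text{as }x_3\to-d,
\end{cases}
\end{equation}
for flows whose vorticity is a fixed vector,
\begin{equation}\label{curl}
\curl u=\omega\quad\text{in }\Om_t,\qquad \omega\in\R^3\setminus\{0\}.
\end{equation}
The water fills the open set $\Om_t\subset\R^3$ and has velocity $u$ and pressure $p$. The free surface $\Sigma_t$ has outer unit normal $\nu$, mean curvature $H$ and normal velocity $V_t$. The parameters are the surface tension $\sigma_0>0$, the gravity $g\ge0$ and the depth $d\in(0,\infty]$.

Constant vorticity is the standard model for waves on a sheared current, and it is natural to ask whether it allows three-dimensional waves. For travelling gravity waves in finite depth, Wahl\'en \cite{W} proved that it does not. With surface tension his theorem has one more hypothesis, a Rayleigh--Taylor sign condition requiring $\pa_3p$ to be negative on the surface. This condition holds for small waves when $g>0$. It is not part of the equations, and for $g=0$ it fails even for the shear flow with a flat surface. Thus \cite{W} leaves open the existence of three-dimensional waves of large amplitude with surface tension.

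We show that there are no such waves, whether steady or not. The two subsections below contain the general statement and its form for travelling waves.

\subsection{Rigidity of the time evolution}

Let $I$ be an open time interval. We call a solution of \eqref{system} on $I$ \emph{regular} if the following hold for some real numbers $h_0,h_1,h_2$ with $-d<h_0<h_1<h_2$.
\begin{itemize}
\item[(H1)] Each $\Om_t$ is connected, $\Sigma_t=\pa\Om_t\cap\{x_3>-d\}$, and
\[
\{-d<x_3\le h_1\}\subset\Om_t\subset\{-d<x_3<h_2\}.
\]
\item[(H2)] The set $\mO=\{(t,x):t\in I,\ x\in\Om_t\}$ is open. Near each $(t,x)$ with $x\in\Sigma_t$ it has the form $\{\rho<0\}$, with $\rho\in C^2$ and $\nabla_x\rho\ne0$. The functions $u,p$ are smooth in $\mO$ and continuous up to the free surface.
\item[(H3)] For each $t\in I$, the fields $u$ and $\pa_tu$ are bounded in $\Om_t\cap\{x_3>h_0\}$, and $\pa_t^2u,\dots,\pa_t^7u$ are bounded in the slab $\{h_0<x_3<h_1\}$.
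\end{itemize}
The surface need not be a graph or be connected, and no bound is imposed on its curvature. Condition (H3) is automatic for horizontally periodic solutions that are smooth up to the boundary.

\begin{theorem}\label{thm:main}
Let $\sigma_0>0$, $g\ge0$, $d\in(0,\infty]$, and let $(\Om_t,u,p)$ be a regular solution of \eqref{system}, \eqref{curl}. Then:
\begin{itemize}
\item[$(i)$] The vector $\omega$ is horizontal. In horizontal axes such that $\omega=\alpha_0e_2$, the component $u_2$ is constant, and $\pa_2u=0$, $\pa_2p=0$.
\item[$(ii)$] For every $t\in I$, the sets $\Om_t$ and $\Sigma_t$ are invariant under all translations in the direction $e_2$.
\end{itemize}
\end{theorem}

Item $(i)$ is a variant of known facts, see \cite{W,M2}. The new statement is item $(ii)$.

\begin{remark}[\emph{Constant vorticity is not preserved}]
Suppose that at one instant a regular solution has vorticity $\alpha_0e_2\ne0$ and a surface that depends on $x_2$. By Theorem \ref{thm:main}, \eqref{curl} fails on every time interval around that instant. For drops, an example of this phenomenon is given in \cite[Theorem 1.5]{BLL}.
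\end{remark}

\begin{remark}[\emph{The conditions $\omega\neq0$ and $g\ge0$ are needed}]
Irrotational three-dimensional capillary-gravity waves exist \cite{RS,CN}. If $g<0$, the equation
\[
\sigma_0\big(\eta'/\sqrt{1+\eta'^2}\big)'=g\eta
\]
has small nonconstant periodic solutions. Then $u=\alpha_0x_3e_1$, $p=-gx_3$, $\Sigma=\{x_3=\eta(x_2)\}$ is a regular solution for which $(ii)$ fails.
\end{remark}

\subsection{Rigidity of travelling waves}

A travelling wave is a time-independent solution in a frame moving with constant horizontal velocity. In that frame the conditions on time derivatives in (H3) are empty. In the setting of \cite{W} we obtain the following answer.

\begin{theorem}\label{thm:steady}
Let $\sigma_0>0$, $g\ge0$, $d<\infty$. Let $\eta\in C^2(\R^2)$ be bounded, with $\inf\eta>-d$, and let $\Om=\{-d<x_3<\eta(x_1,x_2)\}$. Let $u,p\in C^1(\overline\Om)$ be a time-independent solution of \eqref{system}, \eqref{curl} with $u$ bounded. Then, after a rotation about the vertical axis, $\omega=\alpha_0e_2$, the component $u_2$ is constant, and $\eta,u,p$ do not depend on $x_2$.
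\end{theorem}

There is no assumption of smallness, periodicity, symmetry or decay, and stagnation points are allowed.

\medskip

\underline{\it Sketch of the proof.}
We start from an idea used by Baldi, La Manna and La Scala \cite[Section 4.1]{BLL} for steady drops. Velocity and pressure are functions on the plane orthogonal to $\omega$, so one writes the surface as the graph of a function $f$ over that plane. The two boundary conditions then become two \emph{interior} equations for $f$: a transport equation and a prescribed mean curvature equation. Reading the second along the characteristics of the first gives an overdetermined problem.

In \cite{BLL} this problem is evaluated at the equator of a convex drop, where Serrin's theorem applies. A wave need not have an equator or a plane of symmetry, and we have only a small piece of graph, near a point where $\nu_2\ne0$. We proceed in three steps.

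First, we differentiate the curvature equation six times along particle paths. This gives seven polynomial equations for the five first and second derivatives of $f$. Their coefficients are holomorphic in $z=x_1+ix_3$ and $w=x_1-ix_3$, regarded as independent variables.

Second, we send $z$ to infinity along the slab while $w$ stays fixed. At these complex points the height $(z-w)/2i$ is large. Unless the flow is a pure shear, the pressure there has size $|z|$, whereas every solution of the seven equations has a complex unit normal of size $O(|z|^{1/2})$.

Third, this bound forces the normal to be algebraic over the field generated by the flow. The mean of its conjugates is single-valued, and its divergence is still $\pm p/\sigma_0$. Cauchy's estimate then bounds the pressure by $O(|z|^{1/2})$, a contradiction. The remaining case of a pure shear is settled by comparison arguments.

\medskip

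\underline{\it Related literature.}
Two-dimensionality of flows with constant vorticity was proved beneath wave trains by Constantin and Kartashova \cite{CK}, Constantin \cite{C} and Martin \cite{M1}, and beneath two-dimensional solitary waves by Stuhlmeier \cite{St}. General travelling waves are treated in \cite{W}. The idea of projecting a three-dimensional surface onto an open planar set and using the analyticity of the pressure comes from that paper. When $\sigma_0=0$ the pressure vanishes on the projection. When $\sigma_0>0$ it equals an unknown curvature, and this is the difficulty addressed here.

Time-dependent gravity flows are studied by Martin \cite{M2}, and internal waves by Chen, Fan, Walsh and Wheeler \cite{CFWW}, who also review the use of sign conditions in this subject. Three-dimensional waves with nonconstant vorticity are constructed in \cite{LSW,HTW}; see \cite[Section 1.2]{HTW} for further references. Rigidity results for drops are in \cite{BLL,BLL2}. The use of $z$ and $\bar z$ as independent variables is classical for elliptic equations in the plane, see for instance Lewy \cite{Le}. To our knowledge, Theorems \ref{thm:main} and \ref{thm:steady} are the first results of this kind for general capillary-gravity waves with no condition on the pressure.

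\medskip

\underline{\it Structure of the paper.}
Section \ref{sec:prel} collects the quoted theorems and an algebraic lemma. Section \ref{sec:red} proves item $(i)$ of Theorem \ref{thm:main} and deals with shear flows. Section \ref{sec:over} analyses the overdetermined problem and completes the proofs.

\section{Notation and preliminary results}\label{sec:prel}

We write $x'=(x_1,x_2)$. The mean curvature is the tangential divergence of $\nu$, so the subgraph of a function $f$ has $H=-\div(\nabla f/\sqrt{1+|\nabla f|^2})$. If $h$ is holomorphic on $D\subset\CC$, then $h^*(w):=\overline{h(\bar w)}$ is holomorphic on $D^*:=\{\bar z:z\in D\}$. The \emph{order} of a holomorphic function of $s$ is its order of vanishing at $s=0$, which is $\infty$ for the zero function.

We use three classical results.

\begin{theorem}[Hopf \cite{Ho}]\label{thm:hopf}
A $C^2$ solution of $\div(\nabla f/\sqrt{1+|\nabla f|^2})=h$ in an open subset of $\R^2$, with $h$ real analytic, is real analytic.
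\end{theorem}

\begin{theorem}[Hoffman, Meeks \cite{HM}]\label{thm:HM}
A connected, properly embedded minimal surface without boundary that lies in a half-space of $\R^3$ is a plane.
\end{theorem}

\begin{theorem}[{\cite[Proposition 5.23]{AM}}]\label{thm:AM}
Let $\mA_0\subset\mA$ be integral domains, with $\mA$ finitely generated as an algebra over $\mA_0$. There is a nonzero $e\in\mA_0$ such that every ring homomorphism $\phi:\mA_0\to\CC$ with $\phi(e)\ne0$ extends to $\mA$.
\end{theorem}

Let $\mF\subset\mF'$ be fields of characteristic zero. If $n\in\mF'$ is algebraic over $\mF$, we denote by $\tr n\in\mF$ the arithmetic mean of the roots of its minimal polynomial $\mu$. Equivalently, $\tr n$ is the average of $\tau(n)$ over all $\tau$ in the Galois group of any finite Galois extension of $\mF$ containing $n$. Thus $\tr$ is additive and is the identity on $\mF$.

Let $\pa$ be a derivation of $\mF'$ that preserves $\mF$. Differentiating $\mu(n)=0$ shows that $\pa n$ belongs to $\mF(n)$ and is determined by $\pa|_{\mF}$. The extension of $\pa|_\mF$ to a finite Galois extension is unique, so it commutes with the Galois group. Hence
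\begin{equation}\label{trace}
\tr(\pa n)=\pa(\tr n).
\end{equation}

\begin{lemma}\label{lem:alg}
Let $\mR$ be a ring of holomorphic functions on a connected open set $G\subset\CC^2$, containing the constants, and let $\mF$ be its field of fractions. Let $\mA\supset\mR$ be an integral domain, finitely generated as an algebra over $\mR$, and let $n\in\mA$. Let $G'\subset G$ be open and nonempty. Assume that $|\phi(n)|\le M$ for every homomorphism $\phi:\mA\to\CC$ whose restriction to $\mR$ is the evaluation at a point of $G'$.

Then $n$ is algebraic over $\mF$. Moreover, the meromorphic function $\tr n$ is holomorphic in $G'$, and $|\tr n|\le M$ there.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:AM} with $\mA_0=\mR[n]$, and write the resulting element as $e(n)$, with $e\in\mR[T]$. For a polynomial $h$, let $h_y\in\CC[T]$ be obtained by evaluating its coefficients at $y$.

Suppose that $n$ is transcendental. Choose $y\in G'$ with $e_y\ne0$, and $\lambda\in\CC$ with $|\lambda|>M$ and $e_y(\lambda)\ne0$. The homomorphism $h(n)\mapsto h_y(\lambda)$ of $\mR[n]$ extends to $\mA$, contrary to the assumption.

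So $n$ has a monic minimal polynomial $\mu\in\mF[T]$. Since $e(n)\ne0$, there are $k,l\in\mF[T]$ with $ke+l\mu=1$. Let $\Delta\in\mR\setminus\{0\}$ be a common denominator of the coefficients of $k,l,\mu$. Take $y\in G'$ with $\Delta(y)\ne0$, and any root $\lambda$ of $\mu_y$.

If $h\in\mR[T]$ and $h(n)=0$, then $\mu$ divides $h$ in $\mR[1/\Delta][T]$, because $\mu$ is monic. Hence $h(n)\mapsto h_y(\lambda)$ is a well-defined homomorphism of $\mR[n]$. Since $k_y(\lambda)e_y(\lambda)=1$, it extends to $\mA$, and therefore $|\lambda|\le M$. Averaging over the roots gives $|\tr n|\le M$ on $G'\setminus\{\Delta=0\}$. Riemann's extension theorem completes the proof.
\end{proof}

\section{Constant vorticity and dimensional reduction}\label{sec:red}

From now on we assume the hypotheses of Theorem \ref{thm:main}. By (H1), $\Sigma_t$ is a closed subset of $\R^3$, lies in $\{h_1<x_3\le h_2\}$, and meets every vertical line.

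\begin{lemma}\label{lem:touch}
Fix $t\in I$, $\delta>0$ and $y\in\R^2$.
\begin{itemize}
\item[$(a)$] The function $x_3+\delta|x'-y|^2$ has a minimum on $\Sigma_t$, and $H\le4\delta$ at any minimum point.
\item[$(b)$] The function $x_3-\delta|x'-y|^2$ has a maximum on $\Sigma_t$, and $H\ge-4\delta$ at any maximum point.
\item[$(c)$] The pressure $p(t,\cdot)$ is bounded above on the plane $\{x_3=h_1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The extrema exist because $\Sigma_t$ is closed and has bounded height. Let $k$ be the minimum in $(a)$, attained at $\hat x$. The convex set $\{-d<x_3<k-\delta|x'-y|^2\}$ meets $\Om_t$ and does not meet $\pa\Om_t$, so it lies in $\Om_t$. Its upper boundary touches $\Sigma_t$ at $\hat x$ and has mean curvature at most $4\delta$. This proves $(a)$. In the same way, the region above the paraboloid in $(b)$ is disjoint from $\Om_t$, which proves $(b)$.

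For $(c)$, use $(a)$ with $\delta=1$. Then $p(\hat x)\le4\sigma_0$. Comparison with a point of $\Sigma_t$ above $y$ gives $|\hat x'-y|^2\le h_2-h_1$. Join $\hat x$ vertically to $(\hat x',h_1)$, and then horizontally to $(y,h_1)$. Apart from its initial point, this path lies in $\Om_t\cap\{x_3>h_0\}$, and its length is bounded independently of $y$. Along it, both $u$ and
\[
\nabla\big(p+\tfrac12|u|^2+gx_3\big)=-\pa_tu-\omega\times u
\]
are bounded by (H3). Hence $p(y,h_1)\le C$, with $C$ independent of $y$.
\end{proof}

\begin{lemma}\label{lem:i}
Item $(i)$ of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Stokes' theorem on a disc of radius $R$ in $\{x_3=h_1\}$ gives $\pi R^2\omega_3=O(R)$. So $\omega_3=0$, and we may assume $\omega=\alpha_0e_2$ with $\alpha_0\ne0$. The vorticity equation reduces to $\la\omega,\nabla\ra u=0$, that is, $\pa_2u=0$. The first and third components of \eqref{curl} then give $\pa_3u_2=\pa_1u_2=0$. Since $\Om_t$ is connected, $u_2=u_2(t)$.

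The second component of the Euler equation is now $\pa_2p=-u_2'(t)$. By Lemma \ref{lem:touch}$(c)$, $u_2'=0$.
\end{proof}

\begin{lemma}[Shear flows]\label{lem:shear}
Suppose that $u=\alpha_0x_3e_1+c(t)$ in $\Om_t$, with $c(t)\in\R^3$, for all $t$ in an open interval. Then, for these $t$, the normal $\nu$ is vertical at every point of $\Sigma_t$.
\end{lemma}

\begin{proof}
The last condition in \eqref{system} gives $c_3=0$. Thus $\nabla p=-c'(t)-ge_3$, and $c'=0$ by Lemma \ref{lem:touch}$(c)$. For fixed $t$ we therefore have $\sigma_0H=C-gx_3$ on $\Sigma_t$, with $C$ constant.

Let $h_-$ and $h_+$ be the infimum and the supremum of $x_3$ on $\Sigma_t$. As $\delta\to0$ with $y=0$, the heights of the points in Lemma \ref{lem:touch}$(a)$ and $(b)$ tend to $h_-$ and $h_+$ respectively. Hence
\[
gh_+\le C\le gh_-.
\]
If $g>0$, then $h_+=h_-$ and the surface is flat. If $g=0$, then $C=0$ and $\Sigma_t$ is minimal. By Theorem \ref{thm:HM} its components are planes, and these are horizontal by (H1).
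\end{proof}

Next we put the flow in complex form. Set
\[
z=x_1+ix_3,\qquad \gamma=\frac{\alpha_0}{2i},\qquad F=u_1-\alpha_0x_3-iu_3,
\]
so that $\alpha_0x_3=\gamma(z-\bar z)$.

\begin{lemma}\label{lem:complex}
Let $J\times\mB\subset\mO$, where $J$ is an open interval and $\mB\subset\R^3$ is open and convex. On this set $F$ is a function of $(t,z)$, holomorphic in $z$. There is a smooth function $E(t,z)$, holomorphic in $z$, such that
\begin{equation}\label{pressure}
p=\Re E-\alpha_0x_3\Re F-\tfrac12|F|^2,\qquad \pa_zE=-\pa_tF-i\alpha_0F+ig.
\end{equation}
It is unique up to the addition of a purely imaginary function of $t$.
\end{lemma}

\begin{proof}
The equations $\pa_1u_1+\pa_3u_3=0$ and $\pa_3u_1-\pa_1u_3=\alpha_0$ are the Cauchy--Riemann equations for $F$. The Euler equation for $u_1-iu_3=\alpha_0x_3+F$ reads
\[
-2\pa_zp=\pa_tF+(\alpha_0x_3+\bar F)\pa_zF+\tfrac{i}{2}\alpha_0(F-\bar F)-ig.
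\]
Let $E$ be a smooth function, holomorphic in $z$, satisfying the second identity in \eqref{pressure}. By the last formula, the two sides of the first identity have the same $z$-derivative. Both are real, so they differ by a real function of $t$, which we add to $E$. Uniqueness holds because $\Re E$ is prescribed.
\end{proof}

\section{An overdetermined problem and its continuation}\label{sec:over}

The main step is the following theorem.

\begin{theorem}[One transversal point forces a shear flow]\label{thm:key}
If $\nu_2\ne0$ at some point $x^\circ\in\Sigma_{t_0}$, then $u(t_0,x)-\alpha_0x_3e_1$ is constant in $\Om_{t_0}$.
\end{theorem}

We take $t_0=0$. Subsection \ref{sub:paths} derives the overdetermined system, Subsection \ref{sub:far} estimates its solutions at distant complex points, and Subsection \ref{sub:end} concludes.

\subsection{A condition along particle paths}\label{sub:paths}

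Given $F,E$ as in Lemma \ref{lem:complex}, we regard $F,E$ as functions of $(t,z)$ and $F^*,E^*$ as functions of $(t,w)$, where $*$ is taken at fixed real $t$. Define
\begin{equation}\label{UWP}
\begin{gathered}
U=\gamma(z-w)+F^*,\qquad W=\gamma(z-w)+F,\\
a=\pa_zF+\gamma,\qquad b=\pa_wF^*-\gamma,\\
P=\tfrac12\big\{E+E^*-\gamma(z-w)(F+F^*)-FF^*\big\}.
\end{gathered}
\end{equation}
On $w=\bar z$ we have $U=u_1+iu_3$, $W=u_1-iu_3$ and $P=p$. The planar material derivative is $D_t=\pa_t+U\pa_z+W\pa_w$, with $\pa_w=\pa_{\bar z}$. Note that
\[
U_z=\gamma,\qquad U_w=b,\qquad W_z=a,\qquad W_w=-\gamma.
\]

Near $(0,x^\circ)$ the fluid occupies one side of a $C^2$ graph $x_2=f(t,z)$, where $z$ ranges in a disc $D$ centred at $z^\circ=x_1^\circ+ix_3^\circ$. The functions $u,p$ are constant on segments in the fluid parallel to $e_2$. After shrinking $D$ and the time interval, their values on the graph are therefore those taken in a ball $\mB^\circ\Subset\Om_0$ that projects onto $D$. We apply Lemma \ref{lem:complex} in $\mB^\circ$. The conditions on the free surface become
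\begin{equation}\label{two}
D_tf=u_2,\qquad \pm\sigma_0\div\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=P\qquad\text{in }D,
\end{equation}
with a fixed sign. By Theorem \ref{thm:hopf}, $f(0,\cdot)$ is real analytic. The first equation has smooth coefficients, so the method of characteristics shows that $f$ is smooth near $(0,z^\circ)$.

Put
\begin{equation}\label{jet}
\xi_1=2f_z,\quad \xi_2=2f_w,\quad r_0=2f_{zw},\quad r_1=2f_{zz},\quad r_2=2f_{ww},
\end{equation}
and
\begin{equation}\label{QN}
Q=1+\xi_1\xi_2,\qquad N=(2+\xi_1\xi_2)r_0-\tfrac12(\xi_2^2r_1+\xi_1^2r_2).
\end{equation}
Then $Q=1+|\nabla f|^2$, and the second equation in \eqref{two} is
\begin{equation}\label{divform}
\pm\frac{P}{\sigma_0}=\pa_z\Big(\frac{\xi_2}{\sqrt Q}\Big)+\pa_w\Big(\frac{\xi_1}{\sqrt Q}\Big)=\frac{N}{Q^{3/2}}.
\end{equation}
In particular, the quantity
\[
\Phi:=\sigma_0^2N^2-P^2Q^3
\]
vanishes. Now differentiate the first equation in \eqref{two} once and twice in space, recalling that $u_2$ is constant. With a dot for $D_t$, we get
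\begin{equation}\label{ode}
\begin{aligned}
\dot z&=U, & \dot w&=W,\\
\dot\xi_1&=-\gamma\xi_1-a\xi_2, & \dot\xi_2&=\gamma\xi_2-b\xi_1,\\
\dot r_1&=-2\gamma r_1-2ar_0-a_z\xi_2,\qquad & \dot r_2&=2\gamma r_2-2br_0-b_w\xi_1,\\
\dot r_0&=-br_1-ar_2.
\end{aligned}
\end{equation}
Substitution in \eqref{QN} shows that every solution of \eqref{ode} satisfies
\begin{equation}\label{dotQN}
\dot Q=-a\xi_2^2-b\xi_1^2,\qquad
\dot N=-2br_1-2ar_2+\tfrac12(a_z\xi_2^3+b_w\xi_1^3).
\end{equation}

Regard $\Phi$ as a function of the independent variables $(t,z,w,\xi,r)$. For $0\le k\le6$, let $\Phi_k$ be its $k$-th total derivative along \eqref{ode}, at $t=0$. Write
\[
F_k=\pa_t^kF(0,\cdot),\qquad E_k=\pa_t^kE(0,\cdot).
\]
Each of $\Phi_0,\dots,\Phi_6$ is a polynomial in $(\xi,r)\in\CC^5$. Its coefficients are fixed polynomials in
\begin{equation}\label{gen}
z,\quad w,\quad F_k^{(l)}(z),\quad E_k^{(l)}(z),\quad (F_k^*)^{(l)}(w),\quad (E_k^*)^{(l)}(w)
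\qquad(0\le k\le6,\ l\ge0).
\end{equation}
Applying powers of $D_t$ to $\Phi=0$, we see that the derivatives \eqref{jet} of $f(0,\cdot)$ solve the overdetermined system
\begin{equation}\label{over}
\Phi_0=\Phi_1=\dots=\Phi_6=0
\end{equation}
at $(z,\bar z)$, for all $z$ near $z^\circ$.

\subsection{The system at distant complex points}\label{sub:far}

In this subsection $F,E$ are given by Lemma \ref{lem:complex} in the slab $\{h_0<x_3<h_1\}$. They are holomorphic in the strip $S=\{h_0<\Im z<h_1\}$. By (H3) and \eqref{pressure},
\begin{equation}\label{bounds}
F_k\text{ and }E_k'\text{ are bounded in }S,\qquad 0\le k\le6.
\end{equation}
We call $(\xi,r)\in\CC^5$ \emph{admissible at} $(z,w)\in S\times S^*$ if it solves \eqref{over} at that point, with the coefficients computed from these $F,E$.

We replace $F,E,F^*,E^*$ by their Taylor polynomials of degree $6$ in $t$, which does not change \eqref{over}. Then \eqref{ode} is a holomorphic system, defined also for complex $t$. Initial data at $t=0$ are admissible exactly when $\Phi$, evaluated along the solution, has order at least $7$.

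By \eqref{bounds}, $|E_k(z)|\le C(1+|z|)$. Using Montel's theorem, we choose real numbers $L_j\to+\infty$ such that, with $\e_j:=1/(\gamma L_j)$,
\[
F_0(L_j+\zeta)\to F_\infty(\zeta),\qquad \e_jE_0(L_j+\zeta)\to c_0
\]
locally uniformly for $\zeta\in S$. The function $F_\infty$ is bounded, and $c_0$ is a constant because $E_0'$ is bounded. Define
\[
A(\zeta)=F_\infty(\zeta)+\gamma\zeta,\qquad B(w)=F_0^*(w)-\gamma w,\qquad
\Pi(\zeta,w)=\tfrac12\big(c_0-F_\infty(\zeta)-F_0^*(w)\big).
\]
Substitute $t=\e_js$ and $z=L_j+\zeta$ in \eqref{UWP}. By \eqref{bounds} and Cauchy's estimates,
\begin{equation}\label{limits}
\begin{gathered}
\e_jU\to1,\qquad \e_jW\to1,\qquad \e_jP\to\Pi(\zeta,w),\\
a\to A'(\zeta),\qquad b\to B'(w),\qquad a_z\to A''(\zeta),\qquad b_w\to B''(w),
\end{gathered}
\end{equation}
locally uniformly for $(s,\zeta,w)\in\CC\times S\times S^*$.

\begin{lemma}\label{lem:generic}
Suppose that $F_0$ is not constant. There is a closed bidisc $K\subset S\times S^*$, of positive radii, with the following properties. For $(\zeta,w)\in K$, set
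\[
\sA(s)=A(\zeta+s)-A(\zeta),\qquad \sB(s)=B(w+s)-B(w).
\]
Then:
\begin{itemize}
\item[$(a)$] $A'(\zeta)$, $B'(w)$ and $\Pi(\zeta,w)$ are nonzero;
\item[$(b)$] every nontrivial linear combination of $1,\sA,\sB$ has order at most $2$;
\item[$(c)$] every nontrivial linear combination of $1,\sA,\sB,\sA\sB$ has order at most $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $F_\infty,F_0^*$ are bounded and $\gamma\ne0$, neither $A'$ nor $B'$ vanishes identically. Neither does $\Pi$, because $F_0^*$ is not constant. Properties $(b)$ and $(c)$ say that two Wronskians are nonzero at $s=0$. These Wronskians are
\[
\Delta_2=A'B''-A''B',\qquad
\Delta_3=\det\begin{pmatrix}A'&B'&0\\ A''&B''&2A'B'\\ A'''&B'''&3(A''B'+A'B'')\end{pmatrix}
=2(A'B')^2(\mathcal SA-\mathcal SB),
\]
where $\mathcal SB=B'''/B'-\frac32(B''/B')^2$ is the Schwarzian derivative.

The variables $\zeta$ and $w$ are independent. So $\Delta_3\equiv0$ implies that $\mathcal SB$ is constant. Likewise $\Delta_2\equiv0$ implies that $B''/B'$ is constant, and then again $\mathcal SB$ is constant. We show that this is impossible.

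Near a point where $B'\ne0$, write $B'=\varphi(B)$ with $\varphi$ holomorphic. Then $\mathcal SB=(\varphi\varphi''-\frac12\varphi'^2)\circ B$. If this is constant, differentiation gives $\varphi\varphi'''=0$, so $\varphi$ is a polynomial. The identity $B'=\varphi(B)$ then holds in all of $S^*$. On the middle line of $S^*$, $B$ is unbounded, while $B'$ is bounded by Cauchy's estimate. Hence $\varphi$ is constant. Then $F_0^*$ is affine and bounded, hence constant, a contradiction.

Thus the holomorphic function $A'B'\Pi\Delta_2\Delta_3$ is not identically zero, and we take $K$ disjoint from its zero set.
\end{proof}

The next lemma bounds the complex unit normal $\xi/\sqrt Q$. No bound on the second derivatives $r$ is assumed.

\begin{lemma}\label{lem:bound}
Suppose that $F_0$ is not constant, and let $K$ be as in Lemma \ref{lem:generic}. There are $C$ and $j_0$ such that, if $j\ge j_0$, $(\zeta,w)\in K$ and $(\xi,r)$ is admissible at $(L_j+\zeta,w)$, then
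\[
\max\{|\xi_1|,|\xi_2|\}^2\le CL_j\,|1+\xi_1\xi_2|.
\]
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence there are points $(\zeta_j,w_j)\in K$, and admissible data at $(L_j+\zeta_j,w_j)$, such that $m_j:=\max\{|\xi_1|,|\xi_2|\}>0$ and
\begin{equation}\label{absurd}
\frac{1+\xi_1\xi_2}{\e_jm_j^2}\to0.
\end{equation}
We pass to further subsequences when needed, and we drop the index from $\e_j$ and $m_j$. Let $(\zeta_j,w_j)\to(\zeta_*,w_*)\in K$, and let $\sA,\sB$ be the functions of Lemma \ref{lem:generic} at this point.

Solve \eqref{ode} with these initial data. Use the variable $s=t/\e$, and denote $d/ds$ by a prime. By \eqref{limits}, for large $j$ the functions $z(s),w(s)$ exist on a fixed complex disc around $s=0$, and
\[
(z(s)-L_j,\,w(s))\to(\zeta_*+s,\,w_*+s).
\]
The equations for $(\xi,r)$ are linear, so their solutions exist on the same disc. All limits below are uniform there, after one shrinking of the disc. Along the solutions,
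\[
a\to\sA',\qquad b\to\sB',\qquad \e P\to\Pi_*(s):=\Pi(\zeta_*+s,w_*+s),
\]
and $a_z,b_w$ are bounded.

\emph{Step 1: first derivatives.}
Let $\hat\xi=\xi/m$. By \eqref{ode}, $|\hat\xi'|\le C|\e||\hat\xi|$. So $\hat\xi$ converges to a constant vector $(\theta_1,\theta_2)\ne0$. Since $m^{-2}=m^{-2}Q(0)-\hat\xi_1(0)\hat\xi_2(0)$, \eqref{absurd} gives
\begin{equation}\label{m}
m^{-2}\to-\theta_1\theta_2.
\end{equation}
In particular $m^{-2}$ is bounded. Let $q=Q/(\e m^2)$. Then $q(0)\to0$ by \eqref{absurd}, and $q'=-a\hat\xi_2^2-b\hat\xi_1^2$ by \eqref{dotQN}. Therefore
\[
q\to\ell:=-\theta_2^2\sA-\theta_1^2\sB.
\]
By Lemma \ref{lem:generic}$(b)$, $\ell$ has order $1$ or $2$.

\emph{Step 2: second derivatives.}
Fix a square root of $\e$ and set
\[
Z=(Z_0,Z_1,Z_2,Z_3)=\frac{1}{\e^{1/2}m^3}\,(N,\ \e r_1,\ \e r_2,\ \e^2r_0).
\]
By admissibility,
\begin{equation}\label{order7}
\sigma_0^2Z_0^2-(\e P)^2q^3=\frac{\Phi}{\e m^6}\quad\text{has order at least }7.
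\end{equation}
By \eqref{ode} and \eqref{dotQN},
\begin{align*}
Z_0'&=-2bZ_1-2aZ_2+\tfrac12\e^{1/2}(a_z\hat\xi_2^3+b_w\hat\xi_1^3),\\
Z_1'&=-2aZ_3-2\gamma\e Z_1-\e^{3/2}m^{-2}a_z\hat\xi_2,\\
Z_2'&=-2bZ_3+2\gamma\e Z_2-\e^{3/2}m^{-2}b_w\hat\xi_1,\\
Z_3'&=-\e^2(bZ_1+aZ_2).
\end{align*}
This is a linear system whose coefficients converge and whose forcing tends to zero. The solution $Y$ of the limit system with $Y(0)=(k_0,k_1,k_2,k_3)$ is given by $Y_3=k_3$, $Y_1=k_1-2k_3\sA$, $Y_2=k_2-2k_3\sB$, and
\begin{equation}\label{Y0}
Y_0=k_0-2k_2\sA-2k_1\sB+4k_3\sA\sB.
\end{equation}

Suppose that $|Z(0)|\to\infty$ along a subsequence. Then $Z/|Z(0)|$ converges to such a $Y$, with $k\ne0$. A lower bound on the order is preserved by uniform limits of holomorphic functions. Dividing \eqref{order7} by $|Z(0)|^2$, we find that $Y_0^2$ has order at least $7$. So $Y_0$ has order at least $4$, against Lemma \ref{lem:generic}$(c)$.

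Hence $Z(0)$ is bounded, and we may assume $Z\to Y$, with $Y_0$ as in \eqref{Y0}. By \eqref{order7},
\begin{equation}\label{limit7}
\sigma_0^2Y_0^2-\Pi_*^2\,\ell^3\quad\text{has order at least }7.
\end{equation}

\emph{Step 3: comparison of orders.}
Since $\Pi_*(0)\ne0$, the function $\Pi_*^2\ell^3$ has order $3$ or $6$. By \eqref{limit7}, $Y_0^2$ has the same order, which must be even. So $\ell$ has order $2$, and $Y_0$ has order exactly $3$. In particular
\[
\theta_2^2A'(\zeta_*)+\theta_1^2B'(w_*)=-\ell'(0)=0.
\]
Since $(\theta_1,\theta_2)\ne0$, Lemma \ref{lem:generic}$(a)$ gives $\theta_1\theta_2\ne0$.

In the rescaled variables, the definition \eqref{QN} of $N$ reads
\[
\e^2m^{-2}Z_0=(2m^{-2}+\hat\xi_1\hat\xi_2)Z_3-\tfrac12\e(\hat\xi_2^2Z_1+\hat\xi_1^2Z_2).
\]
Passing to the limit with \eqref{m}, we get $\theta_1\theta_2k_3=0$. So $k_3=0$, and $Y_0$ is a linear combination of $1,\sA,\sB$ of order exactly $3$. This contradicts Lemma \ref{lem:generic}$(b)$.
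\end{proof}

\subsection{Trace of the normal and rigidity}\label{sub:end}

It remains to connect the piece of surface near $x^\circ$ with the points considered in Lemma \ref{lem:bound}. We do not need to continue $f$ itself.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:key}.}]
The field $u(0,\cdot)$ is harmonic in the connected set $\Om_0$, and $u_2$ is constant. It is therefore enough to prove that $F_0$ is constant in $S$. Suppose that it is not.

\emph{Step 1: continuation of the coefficients.}
Let $\mR$ be the $\CC$-algebra of holomorphic functions on $S\times S^*$ generated by the functions \eqref{gen}. It is an integral domain, stable under $\pa_z$ and $\pa_w$. It contains the coefficients of \eqref{over} and the function $P_0:=P(0,\cdot,\cdot)$. Let $\mF$ be its field of fractions.

Since $\Om_0$ is connected, there is a chain $\mB_0,\mB_1,\dots,\mB_M$ in which $\mB_0$ is the slab, the other sets are balls compactly contained in $\Om_0$, $\mB_M=\mB^\circ$, and consecutive sets intersect. All these sets lie in $\Om_t$ for small $|t|$. Apply Lemma \ref{lem:complex} in each of them. Choose the imaginary functions of $t$ successively, so that consecutive functions $E$ agree on the intersections.

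Let $S_i$ be the projection of $\mB_i$ to the $z$-plane. We obtain functions \eqref{gen} on each connected set $S_i\times S_i^*$, and those with indices $i$ and $i+1$ agree on a nonempty open set. By the identity theorem, a polynomial in these functions vanishes identically on $S\times S^*$ if and only if it vanishes identically on $D\times D^*$.

Let $\mH$ be the integral domain of germs of holomorphic functions at $(z^\circ,\overline{z^\circ})\in\CC^2$. We have just defined an injective homomorphism $\mR\to\mH$ that commutes with $\pa_z$ and $\pa_w$. We use it to regard $\mR$ as a subring of $\mH$.

\emph{Step 2: the normal is algebraic.}
The real analytic function $f(0,\cdot)$ is the restriction to $w=\bar z$ of an element of $\mH$. The same is true of its derivatives \eqref{jet} and of $\lambda:=Q^{-1/2}$. A germ that vanishes on $w=\bar z$ is zero, so \eqref{divform} at $t=0$ and \eqref{over} hold in $\mH$. Set
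\[
\mA=\mR[\xi_1,\xi_2,r_0,r_1,r_2,\lambda]\subset\mH,\qquad n_1=\lambda\xi_1,\qquad n_2=\lambda\xi_2.
\]
Then \eqref{divform} reads
\begin{equation}\label{divn}
\pa_zn_2+\pa_wn_1=\pm P_0/\sigma_0.
\end{equation}

For $j\ge j_0$, let $G_j$ be the interior of $K+(L_j,0)$. Let $\phi:\mA\to\CC$ be a homomorphism that restricts on $\mR$ to the evaluation at a point of $G_j$. Applying $\phi$ to \eqref{over} shows that $(\phi(\xi),\phi(r))$ is admissible at that point. Also $\phi(\lambda)^2\phi(Q)=1$. By Lemma \ref{lem:bound},
\[
|\phi(n_i)|^2=\frac{|\phi(\xi_i)|^2}{|\phi(Q)|}\le CL_j,\qquad i=1,2.
\]
Lemma \ref{lem:alg} now shows that $n_1,n_2$ are algebraic over $\mF$, that $\tr n_1,\tr n_2$ are holomorphic in $G_j$, and that
\begin{equation}\label{trbound}
|\tr n_i|\le(CL_j)^{1/2}\quad\text{in }G_j,\qquad i=1,2.
\end{equation}

\emph{Step 3: the contradiction.}
Take the trace of \eqref{divn}. By \eqref{trace}, and since $P_0\in\mF$,
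\[
\pa_z(\tr n_2)+\pa_w(\tr n_1)=\pm P_0/\sigma_0.
\]
This is an identity in $\mF$, that is, between meromorphic functions on $S\times S^*$. Let $(\zeta_0,w_0)$ be the centre of $K$. The bidiscs $G_j$ all have the same radii, so \eqref{trbound} and Cauchy's estimate give
\[
|P_0(L_j+\zeta_0,w_0)|\le C'L_j^{1/2},
\]
with $C'$ independent of $j$. On the other hand, by \eqref{limits} and Lemma \ref{lem:generic}$(a)$,
\[
L_j^{-1}P_0(L_j+\zeta_0,w_0)\to\gamma\,\Pi(\zeta_0,w_0)\ne0.
\]
These two statements are incompatible, so $F_0$ is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.}]
Item $(i)$ is Lemma \ref{lem:i}. Suppose that $\nu_2\ne0$ at some point of $\Sigma_{t_0}$. By (H2), every $\Sigma_t$ with $t$ near $t_0$ also contains such a point. Theorem \ref{thm:key} gives $u=\alpha_0x_3e_1+c(t)$ for all these $t$. By Lemma \ref{lem:shear}, $\nu$ is then vertical on $\Sigma_{t_0}$, a contradiction.

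Hence $e_2$ is everywhere tangent to $\Sigma_t$, for every $t$. Since $\Sigma_t$ is a $C^2$ surface without boundary and a closed subset of $\R^3$, it is a union of lines parallel to $e_2$. A line in this direction through a point of $\Om_t$ therefore never meets $\pa\Om_t$, and so it lies in $\Om_t$. This proves $(ii)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:steady}.}]
The field $u$ has zero divergence and constant curl, so it is harmonic and smooth in $\Om$. By the Euler equation, $p$ is smooth too. Conditions (H1)--(H3) hold with any $-d<h_0<h_1<\inf\eta$ and $h_2>\sup\eta$. The conclusion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}[\emph{Role of the global assumptions}]
Once item $(i)$ is known, the proof of Theorem \ref{thm:key} uses neither the condition at the bottom nor the sign of $g$. It needs only an arbitrarily small piece of free surface, joined through the fluid to a slab where the bounds in (H3) hold. The slab cannot be dispensed with: the rigidly rotating drops in \cite{BLL} have constant vorticity and a surface transversal to it, and they are not shear flows.
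\end{remark}

\end{document}
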